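\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\On}{\Omega^{\mathrm n}}
\newcommand{\Os}{\Omega^{\mathrm s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Normal--superconducting phase transition]{Normal--superconducting phase transition in type-I superconductors:\\ a variational derivation of the Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

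\begin{abstract}
A type-I superconductor in a supercritical magnetic field turns normal behind a moving front. Formal asymptotics predict that, as the penetration depth tends to zero, the time-dependent Ginzburg--Landau equations reduce to a one-phase Stefan problem for the magnetic field. To our knowledge this has been proved only for radially symmetric solutions with monotone data. We prove it, with a rate, for planar fronts of arbitrary shape and topology and for every Ginzburg--Landau parameter $\kappa<1/\sqrt2$. The result holds on any time interval on which the Stefan problem has a smooth solution. It also covers three-dimensional periodic flows whose limiting electric and magnetic fields are orthogonal. The proof rests on a modulated energy built from the wedge product of the order parameter with its covariant gradient.
\end{abstract}

\maketitle

\section{Introduction}

A superconductor expels a weak magnetic field and is driven into the normal state by a strong one. The Ginzburg--Landau theory describes both states by a complex order parameter $\psi$ and a vector potential $A$. Here $|\psi|^2$ is the density of superconducting electrons and $B=\curl A$ is the magnetic field. Let $\ve$ be the ratio of the penetration depth to the size of the sample, and let $\kappa$ be the Ginzburg--Landau parameter. In suitable units the free energy density is
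\begin{equation}\label{energy}
e=\frac{\ve^2}{2}|D\psi|^2+\frac12|B|^2+\frac{h^2}{2}\big(1-|\psi|^2\big)^2,
\qquad D=\nabla-\frac{i}{\ve^{2}}A,\qquad h=\frac{\kappa}{\sqrt2}.
\end{equation}
In an applied field $H$, the superconducting state $|\psi|=1$, $B=0$ has Gibbs energy $e-H\cdot B=0$. The normal state $\psi=0$, $B=H$ has Gibbs energy $\frac12(h^2-|H|^2)$. Thus $h$ is the critical field, at which the two phases coexist. We assume throughout that the material is of type I:
\begin{equation}\label{typeI}
0<\kappa<\tfrac1{\sqrt2},\qquad\text{that is,}\qquad 0<h<\tfrac12 .
\end{equation}
This is the range in which a wall between the phases has positive energy. For the static theory in this range we refer to Conti--Otto--Serfaty \cite{COS} and Conti--Goldman--Otto--Serfaty \cite{CGOS}.

The dynamics is given by the time-dependent Ginzburg--Landau equations of Gor'kov and Eliashberg \cite{GE}:
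\begin{subequations}\label{TDGL}
\begin{align}
\alpha\ve^2 D_t\psi&=\ve^2D^2\psi+2h^2(1-|\psi|^2)\psi,\label{eq psi}\\
\curl B&=E+j.\label{ampere}
\end{align}
\end{subequations}
Here $\alpha>0$ is a fixed relaxation constant, $D^2=\sum_kD_kD_k$, and, with $\phi$ the electric potential,
\[
D_t=\p_t+\frac{i}{\ve^{2}}\phi,\qquad E=-\p_tA-\nabla\phi,\qquad j=\psi\wedge D\psi .
\]
For complex numbers we write $\la a,b\ra=\operatorname{Re}(\bar ab)$ and $a\wedge b=\la ia,b\ra$. The system \eqref{TDGL} arises from the case $\ve=1$ by the parabolic change of scale $(x,t)\mapsto(\ve x,\ve^2t)$.

As $\ve\downarrow0$ the sample is expected to split into a superconducting region $\Os(t)$, where $B=0$, and a normal region $\On(t)$, where $B=H$. Let $\Gamma_t$ be the front between them, $\nu$ its unit normal pointing into $\Os(t)$, and $V$ its velocity in the direction $\nu$. The predicted law is
\begin{subequations}\label{FBP}
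\begin{align}
\p_tH+\curl\curl H=0,\qquad \dv H&=0&&\text{in }\On(t),\label{FBP bulk}\\
|H|=h,\qquad H\cdot\nu=0,\qquad \nu\times\curl H&=VH&&\text{on }\Gamma_t .\label{FBP front}
\end{align}
\end{subequations}
It goes back to Pippard \cite{Pi} and Keller \cite{Ke}. It was obtained from \eqref{TDGL} by formal matched expansions by Chapman--Howison--Ockendon \cite{CHO} and Chapman \cite{Ch}. For a cylinder in an axial field, $H$ is parallel to $e_3$, and \eqref{FBP} is the one-phase Stefan problem
\begin{equation}\label{stefan}
\p_t|H|=\Delta |H|\ \text{ in }\On(t),\qquad |H|=h,\quad hV=-\p_\nu|H|\ \text{ on }\Gamma_t .
\end{equation}
The stable regime is $|H|>h$, in which the normal phase advances.

Theorem \ref{main} below justifies \eqref{stefan} in this regime without any symmetry assumption, for as long as its solution is smooth. The order parameter and the magnetic and electric fields converge strongly, and the transition layer keeps a bounded length on average in time. The same theorem justifies \eqref{FBP} on the three-dimensional torus when $H\cdot\curl H=0$.

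The proof carries over the two ideas with which Laux and Liu \cite{LL} treated the nematic--isotropic transition in liquid crystals.
\begin{enumerate}
\item[(i)] A \emph{modulated energy}. One subtracts from the energy a null Lagrangian, weighted by a vector field built from the limit solution. The difference is coercive and satisfies a Gronwall inequality.
\item[(ii)] The \emph{wedge product trick} of Chen \cite{Chen} and Shatah \cite{Sh}. The rotational symmetry of the potential gives a current whose balance law does not contain the singular terms of the equation.
\end{enumerate}
In \cite{LL} these are two consecutive steps. Here they merge into one. The current is $j=\psi\wedge D\psi$, and the null Lagrangian is the vorticity
\begin{equation}\label{omega}
\omega=B+\ve^2\curl j .
\end{equation}
The weight is an extension of the limiting magnetic field. Coercivity comes from Bogomol'nyi's identity \cite{Bo}, which takes the place of the Modica--Mortola inequality.

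The main obstacle is that $j$ has size $1/\ve$ in the transition layer. Testing \eqref{ampere} against the limit field therefore gives a term that the energy cannot control. We use instead the balance laws of energy, momentum and vorticity, none of which contains such a term. They combine into an exact identity whose right-hand side is quadratic in the errors.

\section{Main results}\label{sec main}

We consider two geometries.
\begin{itemize}
\item[(P)] \emph{Cylinder.} $\Omega\subset\R^2$ is a smooth, bounded, simply connected domain with outer normal $\nu_\Omega$. The unknowns do not depend on $x_3$, and $A_3=0$. Given an applied field $H_a(t)$, we impose
\begin{equation}\label{bc}
\psi=0,\qquad B=H_a(t)e_3\qquad\text{on }\p\Omega .
\end{equation}
The condition on $\psi$ models a sample coated with a normal metal.
\item[(T)] \emph{Torus.} $\Omega=\T^3$, and $(\psi,A,\phi)$ is periodic up to gauge transformations. In other words, $\psi$ is a section and $D$ a connection of a Hermitian line bundle. Boundary terms are absent in this case.
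\end{itemize}
We use three-dimensional vector notation in both cases.

By a \emph{solution} of \eqref{TDGL} we mean one with the following properties. It is smooth on $\overline\Omega\times(0,T]$. Up to $t=0$, the function $\psi$ is continuous and the fields $D\psi$ and $B$ are continuous in $L^2$. Finally, $|\psi(\cdot,0)|\le1$. In the gauge $\phi=-\dv A$ the system is semilinear parabolic and energy subcritical, so such solutions exist for smooth data; see \cite{Du,TW} for the Cauchy theory, written there for natural boundary conditions. Our estimates use only the stated regularity. We suppress the index $\ve$ on the solution.

Let $\Os(t)\Subset\Omega$, $t\in[0,T]$, be a smooth family of open sets with nonempty smooth boundaries $\Gamma_t$. The sets need not be connected or simply connected. Put $\On(t)=\Omega\setminus\overline{\Os(t)}$ and $d(x,t)=\dist(x,\Gamma_t)$. Let $H$ be a solution of \eqref{FBP} that is smooth on the closure of the space-time normal region. We assume the following for all $t\in[0,T]$.
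\begin{itemize}
\item[(A1)] $|H|>h$ on $\overline{\On(t)}\setminus\Gamma_t$, and $\p_\nu|H|<0$ on $\Gamma_t$.
\item[(A2)] In case (P), $H$ is parallel to $e_3$. On $\p\Omega$ it equals $H_a(t)e_3$ and satisfies $\p_{\nu_\Omega}|H|\ge0$.
\item[(A3)] In case (T), $H\cdot\curl H=0$. In case (P) this is automatic.
\end{itemize}
With $\chi=\1_{\On(t)}$, the limiting fields are
\[
\bar B=\chi H,\qquad \bar E=\chi\curl H .
\]

We now define the modulated energy. Extend $H$ smoothly across the front. By (A1), the extension has length at most $h-cd$ in a thin collar of $\Gamma_t$ inside $\Os(t)$. Multiply it by a cutoff with values in $[0,1]$ that equals $1$ near $\overline{\On(t)}$ and vanishes in $\Os(t)$ outside this collar. This gives a smooth field $\xi$ on $\overline\Omega\times[0,T]$ with
\begin{equation}\label{xi}
\xi=H\ \text{ in }\On(t),\qquad |\xi|\le h-cd\ \text{ in }\Os(t),
\end{equation}
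after decreasing $c>0$ if necessary. We set
\begin{equation}\label{modulated}
G=\tfrac12\big(|\xi|^2-h^2\big),\qquad
\E_\ve(t)=\int_\Omega\big(e-\xi\cdot\omega+\chi G\big)\,dx .
\end{equation}
The distance from the limit is measured by
\[
\Theta=\big(|\psi|^2-\1_{\Os(t)}\big)^2+|B-\bar B|^2 .
\]

\begin{theorem}\label{main}
Assume \eqref{typeI} and \textup{(A1)--(A3)}. There are $\ve_0,C>0$, depending only on $\kappa$, $\alpha$, $\Omega$, $T$ and the limit solution, such that every solution of \eqref{TDGL} with $\ve<\ve_0$ satisfies
\begin{equation}\label{stability}
0\le\E_\ve(t)\le C\,\E_\ve(0)\qquad\text{for all }t\in[0,T].
\end{equation}
Moreover, the following hold.

\textup{(a)} Suppose that, as $\ve\downarrow0$,
\begin{equation}\label{prepared}
B(\cdot,0)\rightharpoonup\bar B(\cdot,0)\ \text{ in }L^2(\Omega),\qquad
\int_\Omega e(\cdot,0)\to\frac12\int_{\On(0)}\big(|H(\cdot,0)|^2+h^2\big).
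\end{equation}
Then $|\psi|^2\to\1_{\Os(t)}$ and $B\to\bar B$ in $L^\infty(0,T;L^2(\Omega))$, and $E\to\bar E$ in $L^2(\Omega\times(0,T))$.

\textup{(b)} Suppose that
\begin{equation}\label{well prepared}
\E_\ve(0)\le c_1\ve .
\end{equation}
Then, with $C$ depending also on $c_1$,
\begin{align}
\sup_{t\le T}\int_\Omega\Theta+\int_0^T\!\!\int_\Omega|E-\bar E|^2&\le C\ve^{1/2},\label{rate}\\
\sup_{t\le T}\int_\Omega d\,\Theta+\int_0^T\!\!\int_\Omega d\,|E-\bar E|^2&\le C\ve,\label{weighted rate}\\
\int_0^T\!\!\int_\Omega\Big(\ve|D\psi|^2+\frac1\ve|\psi|^2\big(1-|\psi|^2\big)\Big)&\le C.\label{layer}
\end{align}
\end{theorem}

\begin{remark}\label{rem assumptions}
In case (P), the assumptions describe the usual switching experiment. Suppose that $H_a$ is nondecreasing, and that initially $h<H\cdot e_3\le H_a(0)$ in $\On(0)$ and $\p_\nu|H|<0$ on $\Gamma_0$. Then (A1) and (A2) hold at all later times, by the maximum principle and Hopf's lemma. Smooth solutions of \eqref{stefan} exist for a short time for smooth compatible data \cite{Ha,Me}.

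In case (T), condition (A3) holds for planar fields and for axisymmetric fields that are purely toroidal or purely poloidal. It concerns only the limit. The solutions of \eqref{TDGL} need not have any symmetry.
\end{remark}

\begin{remark}
The theorem makes no claim after the first singular time of the front. It does not cover three-dimensional flows with $H\cdot\curl H\ne0$, for which the residuals in Lemma \ref{lem calibration} do not vanish in the normal region. Nor does it cover an insulating boundary, where a superconducting surface sheath may persist above the critical field.
\end{remark}

The closest earlier result is due to Bronsard and Stoth \cite{BS}. They derived \eqref{stefan} for cylindrically symmetric solutions with monotone initial data, combining energy estimates with monotonicity properties obtained from maximum principles. We know of no previous derivation without radial symmetry. Our argument needs neither symmetry nor monotonicity. It uses no expansion and no information on the profile of the wall.

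The modulated energy of \cite{LL} descends from Jerrard--Smets \cite{JS}, Fischer--Hensel--Laux--Simon \cite{FHLS} and Fischer--Laux--Simon \cite{FLS}. It has been developed further for vector-valued Allen--Cahn equations, for instance by Fischer--Marveggio \cite{FM} and Wang \cite{Wa}. In those works the leading energy sits on a curve or surface, whereas here it is a bulk energy. Testing a stress tensor against the limit velocity is a familiar device in relative energy estimates; see Lattanzio--Tzavaras \cite{LT} and Serfaty's work \cite{Se} on the mean-field limit of vortices. The vorticity \eqref{omega} is standard in the theory of vortices \cite{SS}. Bogomol'nyi's identity was used for static type-I problems in \cite{COS,CGOS}.

The hypotheses on the initial data can always be met.

\begin{prop}\label{prop data}
Assume \textup{(A1)--(A3)}. For all small $\ve$ there are smooth initial data with $|\psi|\le1$ that satisfy \eqref{well prepared}, with $c_1$ independent of $\ve$, and that satisfy \eqref{bc} in case \textup{(P)}. In case \textup{(P)} they can also be chosen so that $\int_\Omega\Theta(\cdot,0)\ge c\,\ve^{1/2}$. Hence the exponent in \eqref{rate} is optimal under the hypothesis \eqref{well prepared}.
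\end{prop}

Section \ref{sec pre} collects the properties of $\xi$ and the balance laws, and proves Proposition \ref{prop data}. Section \ref{sec ineq} contains the modulated energy inequality. Theorem \ref{main} is deduced from it in Section \ref{sec conv}.

\section{Preliminaries}\label{sec pre}

Repeated indices are summed, $\epsilon_{klm}$ is the permutation symbol, and $(\nabla v)_{kl}=\p_lv_k$. The constants $c,C>0$ depend only on the quantities listed in Theorem \ref{main}. We abbreviate
\[
\theta=1-|\psi|^2,\qquad \varrho=B-\theta\xi,\qquad J_m=\epsilon_{klm}\,D_k\psi\wedge D_l\psi .
\]
In a positively oriented orthonormal frame, $J_3=2D_1\psi\wedge D_2\psi$. Choosing the third axis along $J$ gives
\begin{equation}\label{J bound}
|J|\le|D\psi|^2 .
\end{equation}

The velocity of the magnetic field lines in the normal region is
\begin{equation}\label{v}
v=\frac{\curl H\times H}{|H|^2}.
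\end{equation}
We fix a smooth extension of $v$ to $\overline\Omega\times[0,T]$. In case (P) all extensions are taken independent of $x_3$, and $v=-\nabla|H|/|H|$ in $\On(t)$. Define
\begin{equation}\label{residuals}
\begin{gathered}
r_1=\curl\xi+v\times\xi,\qquad
r_2=\p_t\xi+(v\cdot\nabla)\xi-(\nabla v)\xi+(\dv v)\xi,\\
\dot G=\p_tG+\dv(Gv).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem calibration}
The function $G$ is positive in $\On(t)$ and negative in $\Os(t)$, and
\begin{equation}\label{calibration}
cd\le|G|\le Cd,\qquad |\dot G|\le C|G|,\qquad |r_1|+|r_2|\le C(1-\chi)|G| .
\end{equation}
In case \textup{(P)}, $v\cdot\nu_\Omega\le0$ on $\p\Omega$.
\end{lemma}

\begin{proof}
The sign of $G$ and the first estimate follow from (A1), \eqref{xi} and compactness. The last assertion follows from (A2).

By (A3) and \eqref{v} we have $\curl H=H\times v$, so $r_1=0$ in $\On(t)$. Then \eqref{FBP bulk} reads $\p_tH=\curl(v\times H)$. Since $\dv H=0$, this says that $r_2=0$ in $\On(t)$. Both residuals are smooth and vanish on $\Gamma_t$, so they are bounded by $Cd$ in $\Os(t)$.

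On $\Gamma_t$, \eqref{FBP front} gives $VH=\nu\times(H\times v)=(v\cdot\nu)H$. Hence $v\cdot\nu=V$, and the space-time vector $(v,1)$ is tangent to the front. As $G$ vanishes on the front, so does $\p_tG+v\cdot\nabla G$. Therefore $|\dot G|\le Cd$.
\end{proof}

The next lemma contains the three balance laws. The stress tensor and the flux of the vorticity are
\begin{align}
\Sigma_{kl}&=\ve^2\la D_k\psi,D_l\psi\ra-B_kB_l+\big(|B|^2-e\big)\delta_{kl},\label{stress}\\
F&=\theta E-2\ve^2\,D_t\psi\wedge D\psi .\label{flux}
\end{align}

\begin{lemma}\label{lem balance}
Every smooth pair $(\psi,A)$ satisfies
\begin{equation}\label{omega formula}
\omega=\theta B+\ve^2J,\qquad \dv\omega=0 .
\end{equation}
Every solution of \eqref{TDGL} satisfies, for $t>0$,
\begin{subequations}
\begin{align}
\p_te+\dv\big(E\times B-\ve^2\la D_t\psi,D\psi\ra\big)&=-|E|^2-\alpha\ve^2|D_t\psi|^2,\label{bal energy}\\
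\dv\Sigma&=\alpha\ve^2\la D_t\psi,D\psi\ra-E\times B,\label{bal momentum}\\
\p_t\omega+\curl F&=0.\label{bal vorticity}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
We use the Leibniz rule for covariant derivatives, the relations $\dv B=0$ and $\p_tB=-\curl E$, and the commutators
\[
[D_k,D_l]=-i\ve^{-2}\epsilon_{klm}B_m,\qquad [D_t,D_k]=i\ve^{-2}E_k .
\]
Differentiating the wedge product $j=\psi\wedge D\psi$ gives
\begin{equation}\label{wedge}
\begin{aligned}
\curl j&=J-\ve^{-2}|\psi|^2B,\\
\p_tj-\nabla(\psi\wedge D_t\psi)&=2D_t\psi\wedge D\psi+\ve^{-2}|\psi|^2E .
\end{aligned}
\end{equation}
The first identity yields \eqref{omega formula}. The curl of the second yields \eqref{bal vorticity}.

For \eqref{bal energy}, add the identities
\begin{align*}
\p_t\tfrac{\ve^2}2|D\psi|^2&=\ve^2\dv\la D_t\psi,D\psi\ra-\ve^2\la D^2\psi,D_t\psi\ra+E\cdot j,\\
\p_t\tfrac{h^2}2\theta^2&=-2h^2\theta\la\psi,D_t\psi\ra,\\
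\p_t\tfrac12|B|^2&=-\dv(E\times B)-E\cdot\curl B,
\end{align*}
and insert \eqref{TDGL}. For \eqref{bal momentum}, do the same with
\begin{align*}
\ve^2\p_l\la D_k\psi,D_l\psi\ra-\p_k\tfrac{\ve^2}2|D\psi|^2&=\ve^2\la D^2\psi,D_k\psi\ra+(j\times B)_k,\\
-\p_k\tfrac{h^2}2\theta^2&=2h^2\theta\la\psi,D_k\psi\ra,\\
-\p_l(B_kB_l)+\p_k\tfrac12|B|^2&=-(\curl B\times B)_k .\qedhere
\end{align*}
\end{proof}

Inserting \eqref{omega formula} into \eqref{modulated} and completing the square in $B$, we obtain a version of Bogomol'nyi's identity with a variable weight:
\begin{equation}\label{bogomolny}
m:=e-\xi\cdot\omega+\chi G=\ve^2\Big(\frac12|D\psi|^2-\xi\cdot J\Big)+\frac12|\varrho|^2+(\chi-\theta^2)G .
\end{equation}
If $|\psi|\le1$, then $0\le\theta\le1$, and the last term is nonnegative by Lemma \ref{lem calibration}. In that case \eqref{J bound} gives
\begin{equation}\label{f}
|m|\le Cf,\qquad\text{where}\quad f:=\ve^2|D\psi|^2+|\varrho|^2+|\chi-\theta^2|\,|G| .
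\end{equation}

\begin{proof}[Proof of Proposition \ref{prop data}]
All objects are taken at $t=0$. Let $s=\dist(\cdot,\On)$ and $U=\{s<2\ve\}$. Fix a smooth function $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,\frac12]$ and $\eta=1$ on $[1,\infty)$.

In case (P), put $B^0=(1-\eta(s/\ve))\xi$. In case (T), let $B^0$ be the mollification of $\bar B$ with a kernel supported in the ball of radius $\ve$. It is divergence free, because $H\cdot\nu=0$ on the front. In both cases $B^0$ is smooth, uniformly bounded and supported in $\{s\le\ve\}$. Moreover, $|B^0-H|\le C\ve$ on $\On\cap\{d>\ve\}$.

We claim that there is a smooth field $B=\curl A$, with $B-B^0=O(\ve^2)$ compactly supported in $\On$, for which the equation $Dw=0$ has a solution with $|w|=1$ on $\{s>2\ve\}$.

In case (P), choose a fixed bump function of integral one in each component of $\On$ that does not touch $\p\Omega$. Add to $B^0$ multiples of these functions times $e_3$, with coefficients of size at most $\pi\ve^2$. We can arrange in this way that the flux through each corresponding component of $U$ lies in $2\pi\ve^2\mathbb Z$. Let $A$ be a potential of the resulting field. A loop in $\{s>2\ve\}$ has constant winding number about each component of $U$, and winding number zero about the component that touches $\p\Omega$. The circulation of $A$ along the loop therefore lies in $2\pi\ve^2\mathbb Z$. So $w=\exp(i\ve^{-2}\int A\cdot dx)$ is well defined.

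In case (T), regard $B^0$ as a closed $2$-form with compact support in $U$. For small $\ve$, the inclusion $\On\subset U$ induces an isomorphism in cohomology with compact supports. Fix closed forms with compact support in $\On$ that represent a basis of integral classes. Adding $O(\ve^2)$ multiples of them makes the class of $B/(2\pi\ve^2)$ integral. Such a class determines a line bundle with a unit section $w$ outside a compact subset of $U$. Choose a unitary connection for which $w$ is parallel outside a compact subset of $U$. Its magnetic field differs from $B$ by the differential of a $1$-form with compact support in $U$. Adding this $1$-form to the connection proves the claim.

Now set $\psi=\eta(s/\ve-2)\,w$, extended by zero. On $\{d\le3\ve\}$ we have $f\le C$. On the rest of $\Os$ we have $f=0$, and on the rest of $\On$ we have $f\le C\ve^2$. By \eqref{f}, this proves \eqref{well prepared}.

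For the last assertion, repeat the planar construction with $s$ replaced by $(s-\sqrt\ve)_+$. On the strip $\{0<s<\sqrt\ve\}$, whose area is of order $\sqrt\ve$, we then have $\psi=0$ and $B=\xi$. There $f=|G|\le C\sqrt\ve$ and $\Theta\ge1$. The other regions are estimated as before.
\end{proof}

The only maximum principle we need is the following standard one.

\begin{lemma}\label{lem max}
Every solution satisfies $|\psi|\le1$ on $\overline\Omega\times[0,T]$.
\end{lemma}

\begin{proof}
Taking the inner product of \eqref{eq psi} with $\psi$ gives
\begin{equation}\label{modulus}
\frac{\ve^2}{2}(\alpha\p_t-\Delta)|\psi|^2+\ve^2|D\psi|^2=2h^2\big(1-|\psi|^2\big)|\psi|^2 .
\end{equation}
A maximum of $|\psi|^2$ larger than $1$ cannot lie at $t=0$ or on $\p\Omega$. At any other point it would contradict \eqref{modulus}.
\end{proof}

\section{The modulated energy inequality}\label{sec ineq}

We first show that $\E_\ve$ controls the error density $f$ from \eqref{f}. If $|\xi|<\frac12$ everywhere, this is immediate from \eqref{bogomolny} and \eqref{J bound}. Stronger fields require one integration by parts. This is the only place where \eqref{typeI} is used.

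\begin{lemma}\label{lem coercive}
For $\ve<\ve_0$ and $t\in[0,T]$, every solution satisfies
\begin{equation}\label{coercive}
c\int_\Omega f\le\E_\ve(t)\le C\int_\Omega f .
\end{equation}
\end{lemma}

\begin{proof}
The upper bound is \eqref{f}. For the lower bound we may assume $t>0$, by continuity. Fix $h_1\in(h,\frac12)$ and put $X=|\xi|$. Let $\zeta$ be the projection of $\xi$ onto the closed ball of radius $h_1$, and let $\xi'=\xi-\zeta$. The field $\xi'$ is Lipschitz and points in the direction of $\xi$. Its length is $\ell=(X-h_1)_+$. By \eqref{J bound},
\begin{equation}\label{kinetic}
\tfrac12|D\psi|^2-\zeta\cdot J\ge\big(\tfrac12-h_1\big)|D\psi|^2 .
\end{equation}
We claim that
\begin{equation}\label{pointwise}
m+\ve^2\,\xi'\cdot\curl j\ge cf .
\end{equation}

Where $X\le h_1$ we have $\xi'=0$, and \eqref{pointwise} follows from \eqref{bogomolny} and \eqref{kinetic}.

Where $X>h_1$ we have $\chi=1$. By \eqref{wedge}, $\ve^2J=\ve^2\curl j+|\psi|^2(\varrho+\theta\xi)$. Inserting this into \eqref{bogomolny} gives
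\begin{align*}
m+\ve^2\xi'\cdot\curl j={}&\ve^2\Big(\frac12|D\psi|^2-\zeta\cdot J\Big)+\frac12\big|\varrho-|\psi|^2\xi'\big|^2\\
&+|\psi|^2\Big[(1+\theta)G-\theta \ell X-\frac12(1-\theta)\ell^2\Big].
\end{align*}
The bracket decreases in $\ell$, and at $\ell=X-h$ it equals $h(X-h)$. Since $\ell\le X-h$, the last term is at least $h(h_1-h)|\psi|^2$. On the other hand,
\[
|\varrho|^2+(1-\theta^2)G\le2\big|\varrho-|\psi|^2\xi'\big|^2+C|\psi|^2 .
\]
Together with \eqref{kinetic}, this proves \eqref{pointwise}.

Now integrate \eqref{pointwise}. As $j=0$ on $\p\Omega$, we have $\int\xi'\cdot\curl j=\int j\cdot\curl\xi'$. The field $\curl\xi'$ is bounded and vanishes almost everywhere outside $\{X>h_1\}$. On that set $|\psi|^2\le Cf$, so
\[
\ve^2|j\cdot\curl\xi'|\le C\ve\,|\psi|\,|\ve D\psi|\,\1_{\{X>h_1\}}\le C\ve f .
\]
Hence $\E_\ve\ge(c-C\ve)\int f$, and it remains to choose $\ve_0$ small.
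\end{proof}

In the frame moving with velocity $v$, the electric field and the time derivative of $\psi$ are
\[
E'=E+v\times B,\qquad W=D_t\psi+v\cdot D\psi .
\]

\begin{prop}\label{prop gronwall}
For $\ve<\ve_0$ and almost every $t\in(0,T)$, every solution satisfies
\begin{equation}\label{gronwall}
\frac{d}{dt}\E_\ve+\frac12\int_\Omega\big(|E'|^2+\alpha\ve^2|W|^2\big)\le C\,\E_\ve .
\end{equation}
\end{prop}

The proposition rests on an exact identity, whose proof we postpone to the end of the section. It involves
\begin{align*}
Z&=\p_t\xi+(v\cdot\nabla)\xi+(\nabla v)^T\xi,\\
\Sigma'_{kl}&=\ve^2\la D_k\psi,D_l\psi\ra-\varrho_k\varrho_l+\tfrac12\big(|\varrho|^2-\ve^2|D\psi|^2\big)\delta_{kl}.
\end{align*}

\begin{lemma}\label{lem identity}
The function $\E_\ve$ is locally Lipschitz on $(0,T]$, and for almost every $t$
\begin{equation}\label{identity}
\frac{d}{dt}\E_\ve+\int_\Omega\big(|E'|^2+\alpha\ve^2|W|^2\big)
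=\frac{\ve^2}2\int_{\p\Omega}|D\psi|^2\,v\cdot\nu_\Omega+\int_\Omega(R_1+R_2+R_3),
\end{equation}
where
\begin{align*}
R_1&=E'\cdot(v\times\varrho+\theta r_1)+\alpha\ve^2\la W,v\cdot D\psi\ra-2\ve^2\,W\wedge\big((\curl\xi)\cdot D\psi\big),\\
R_2&=(\chi-\theta^2)\dot G-\theta\,\varrho\cdot r_2,\\
R_3&=-\nabla v:\Sigma'-\ve^2Z\cdot J .
\end{align*}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop gronwall}]
The boundary term in \eqref{identity} is nonpositive by Lemma \ref{lem calibration}. By \eqref{calibration} and the boundedness of $G$,
\[
\theta^2\big(|r_1|^2+|r_2|^2\big)\le C(1-\chi)\theta^2|G|\le Cf,\qquad
|\chi-\theta^2|\,|\dot G|\le Cf .
\]
Young's inequality now gives
\[
R_1\le\tfrac12|E'|^2+\tfrac12\alpha\ve^2|W|^2+Cf,\qquad R_2\le Cf .
\]
Since $\nabla v$ and $Z$ are bounded, \eqref{J bound} gives $R_3\le Cf$. We conclude by Lemma \ref{lem coercive}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem identity}]
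The functions $e$ and $\xi\cdot\omega$ are smooth for $t>0$, and $\chi G=\max(G,0)$ is Lipschitz. We differentiate these three terms of $m$ in turn.

\emph{Step 1: a local balance law.} Multiplying \eqref{bal momentum} by $v$ gives
\[
\dv(\Sigma v)-\nabla v:\Sigma=\alpha\ve^2\la D_t\psi,v\cdot D\psi\ra+E\cdot(v\times B).
\]
Combined with \eqref{bal energy}, this yields
\begin{multline}\label{dt e}
\p_te+\dv\big(E\times B-\ve^2\la D_t\psi,D\psi\ra-\Sigma v\big)\\
=-E\cdot E'-\alpha\ve^2\la D_t\psi,W\ra-\nabla v:\Sigma .
\end{multline}

Next put $F'=F+v\times\omega$. Since $v\times J=-2(v\cdot D\psi)\wedge D\psi$, the formulas \eqref{flux} and \eqref{omega formula} give
\begin{equation}\label{F prime}
F'=\theta E'-2\ve^2\,W\wedge D\psi .
\end{equation}
By \eqref{bal vorticity},
\[
\p_t(\xi\cdot\omega)+\dv(F\times\xi)=\p_t\xi\cdot\omega-F'\cdot\curl\xi+\omega\cdot(\curl\xi\times v).
\]
We have $\curl\xi\times v=(v\cdot\nabla)\xi+(\nabla v)^T\xi-\nabla(v\cdot\xi)$ and $\dv\omega=0$. Hence
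\begin{equation}\label{dt omega}
\p_t(\xi\cdot\omega)+\dv\big(F\times\xi+(v\cdot\xi)\omega\big)=Z\cdot\omega-F'\cdot\curl\xi .
\end{equation}

Finally, $\p_t(\chi G)+\dv(\chi Gv)=\chi\dot G$ almost everywhere. Adding this to \eqref{dt e} and subtracting \eqref{dt omega}, we arrive at
\begin{equation}\label{local}
\p_tm+\dv\Phi=I_1+I_2,
\end{equation}
where
\begin{align*}
\Phi&=E\times B-\ve^2\la D_t\psi,D\psi\ra-\Sigma v-F\times\xi-(v\cdot\xi)\omega+\chi Gv,\\
I_1&=-E\cdot E'-\alpha\ve^2\la D_t\psi,W\ra+F'\cdot\curl\xi,\\
I_2&=\chi\dot G-\nabla v:\Sigma-Z\cdot\omega .
\end{align*}

\emph{Step 2: the dissipative terms.} Write $E=E'-v\times B$ and $D_t\psi=W-v\cdot D\psi$. By \eqref{residuals},
\[
v\times B+\theta\curl\xi=v\times\varrho+\theta r_1 .
\]
With \eqref{F prime}, this gives
\begin{equation}\label{I1}
I_1=-|E'|^2-\alpha\ve^2|W|^2+R_1 .
\end{equation}

\emph{Step 3: the stress terms.} Substituting $B=\theta\xi+\varrho$ into \eqref{stress} and \eqref{omega formula} gives
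\begin{align*}
\Sigma&=\theta^2\big(G\,\mathrm{Id}-\xi\otimes\xi\big)+\theta\big((\xi\cdot\varrho)\mathrm{Id}-\xi\otimes\varrho-\varrho\otimes\xi\big)+\Sigma',\\
\omega&=\theta^2\xi+\theta\varrho+\ve^2J .
\end{align*}
Let $S=\frac12(\nabla v+(\nabla v)^T)$. Then
\begin{align*}
\nabla v:\Sigma+Z\cdot\omega={}&\theta^2\big[G\dv v-\xi\cdot S\xi+Z\cdot\xi\big]\\
&+\theta\,\varrho\cdot\big[(\dv v)\xi-2S\xi+Z\big]-R_3 .
\end{align*}
The first bracket equals $\dot G$, because $Z\cdot\xi-\xi\cdot S\xi=\p_tG+v\cdot\nabla G$. The second bracket equals $r_2$. Therefore
\begin{equation}\label{I2}
I_2=R_2+R_3 .
\end{equation}

\emph{Step 4: the boundary term.} In case (P), the condition $\psi=0$ on $\p\Omega$ implies that $D_t\psi=0$ and $D\psi=(\nu_\Omega\cdot D\psi)\nu_\Omega$ there. Hence $\theta=1$, $J=0$ and $F=E$ on $\p\Omega$. By \eqref{bc} and (A2) we also have $\omega=B=\xi$ and $\chi=1$. Consequently
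\[
\Sigma=\ve^2|D\psi|^2\big(\nu_\Omega\otimes\nu_\Omega-\tfrac12\mathrm{Id}\big)-\xi\otimes\xi+G\,\mathrm{Id},
\qquad
\Phi\cdot\nu_\Omega=-\frac{\ve^2}2|D\psi|^2\,v\cdot\nu_\Omega
\]
on $\p\Omega$. Integrating \eqref{local} over $\Omega$ and using \eqref{I1} and \eqref{I2} proves \eqref{identity}.
\end{proof}

\section{Convergence to the Stefan problem}\label{sec conv}

We begin with the uniform estimates that follow from Proposition \ref{prop gronwall}.

\begin{lemma}\label{lem uniform}
For $\ve<\ve_0$, every solution satisfies
\begin{align}
\sup_{t\le T}\int_\Omega f+\int_0^T\!\!\int_\Omega|E'|^2&\le C\,\E_\ve(0),\label{uniform}\\
\int_0^T\!\!\int_\Omega|\psi|^2\big(1-|\psi|^2\big)&\le C\big(\E_\ve(0)+\ve^2\big).\label{mixed}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{bogomolny} and the definition of a solution, $\E_\ve$ is continuous on $[0,T]$. Gronwall's lemma applied to \eqref{gronwall}, together with \eqref{coercive}, gives \eqref{uniform}.

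Next integrate \eqref{modulus} over $\Omega\times(0,T)$. The Laplacian contributes nothing, since $\nabla|\psi|^2=0$ on $\p\Omega$. The time derivative contributes at most $\frac12\alpha\ve^2|\Omega|$, by Lemma \ref{lem max}. The term $\ve^2|D\psi|^2$ is controlled by \eqref{uniform}. This proves \eqref{mixed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The estimate \eqref{stability} follows from \eqref{coercive} and \eqref{uniform}.

We now bound the errors in terms of $\E_0:=\E_\ve(0)$. Since $\bar B=\chi\xi$ and $\bar E=-v\times\bar B$, we have
\[
|\psi|^2-\1_{\Os(t)}=\chi-\theta,\qquad
B-\bar B=\varrho+(\theta-\chi)\xi,\qquad
E-\bar E=E'-v\times(B-\bar B).
\]
Also $(\chi-\theta)^2\le|\chi-\theta^2|\le1$, because $0\le\theta\le1$. Hence
\begin{equation}\label{errors}
\Theta\le C\big(|\varrho|^2+|\chi-\theta^2|\big),\qquad |E-\bar E|^2\le C\big(|E'|^2+\Theta\big).
\end{equation}
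As $d\le C|G|$, we get $d\,\Theta\le Cf$. So \eqref{uniform} yields
\begin{equation}\label{general weighted}
\sup_{t\le T}\int_\Omega d\,\Theta+\int_0^T\!\!\int_\Omega d\,|E-\bar E|^2\le C\E_0 .
\end{equation}
To remove the weight, split $\Omega$ into $\{d<\lambda\}$ and $\{d\ge\lambda\}$. For every $\lambda>0$ this gives
\[
\int_\Omega|\chi-\theta^2|\le C\lambda+\frac{C}{\lambda}\int_\Omega f\le C\Big(\lambda+\frac{\E_0}{\lambda}\Big).
\]
Optimizing in $\lambda$ and using \eqref{errors}, we find
\begin{equation}\label{general}
\sup_{t\le T}\int_\Omega\Theta+\int_0^T\!\!\int_\Omega|E-\bar E|^2\le C\big(\E_0^{1/2}+\E_0\big).
\end{equation}

Under the hypothesis \eqref{well prepared}, the estimates \eqref{general} and \eqref{general weighted} give \eqref{rate} and \eqref{weighted rate}. The bound \eqref{layer} follows from \eqref{uniform} and \eqref{mixed}. This proves (b).

For (a), it suffices by \eqref{general} to show that $\E_0\to0$. For $t>0$, integration by parts in \eqref{modulated} gives
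\[
\E_\ve(t)=\int_\Omega\big(e-\xi\cdot B+\chi G\big)-\ve^2\int_\Omega j\cdot\curl\xi .
\]
By continuity this also holds at $t=0$. Since $|j|\le|D\psi|$, the last term is bounded by $C\ve(\int e)^{1/2}$, which tends to zero. By \eqref{prepared}, the first integral at $t=0$ tends to
\[
\int_{\On(0)}\Big(\frac12\big(|H|^2+h^2\big)-|H|^2+\frac12\big(|H|^2-h^2\big)\Big)=0 .
\]
This proves (a).
\end{proof}

\end{document}
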